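# A short proof of the Hele-Shaw limit with a variable upper bound and drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu proved that the porous medium equation with drift, source and a variable density ceiling converges strongly, in the stiff limit, to a uniquely solvable Hele-Shaw problem. We prove this directly from the weak formulation. The proof uses no barriers, comparison principle, smooth approximation, BV estimate, Aronson–Bénilan estimate or dual parabolic problem. It needs fewer hypotheses, and it also gives the complementarity relation and a pointwise formula for the limit density.

## 1. The result

Let $Q=\mathbb R^d\times(0,T)$. We study the limit $k\to\infty$ of
$$\partial_t\varrho_k=\nabla\cdot\big(\varrho_k(\nabla p_k+b)\big)+f\varrho_k,\qquad p_k=\frac{k}{k-1}\Big(\frac{\varrho_k}{m}\Big)^{k-1},$$
under two hypotheses.

**(H1)** The functions $m,b,f$ are smooth, they and all their derivatives are bounded on $Q$, and $\inf m>0$.

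**(H2)** The initial densities $\varrho_k^0\ge0$ are supported in a fixed ball $B_{R_0}$ and converge in $L^1$ to $\varrho^0_\infty$. The initial pressures are uniformly bounded.

For $2\le k\le\infty$, a *solution of $(P_k)$* is a pair of nonnegative functions $(\varrho,q)\in L^2(Q)\times L^2(0,T;H^1(\mathbb R^d))$ with two properties. First,
$$\partial_t\varrho=\nabla\cdot(m\nabla q+\varrho b)+f\varrho,\qquad \varrho(0)=\varrho^0_k, \tag{1}$$
holds weakly, against test functions in $C_c^\infty(\mathbb R^d\times[0,T))$. Second,
$$q=(\varrho/m)^k\quad\text{if }k<\infty,\qquad\qquad \varrho\le m,\ \ q\,(m-\varrho)=0\quad\text{if }k=\infty .$$
For finite $k$ this is the porous medium equation above, and the weak solutions of [1] are solutions in this sense. We take them as given and use nothing about them except this definition.

Set $F=f+(\nabla\cdot(mb)-\partial_tm)/m$. Let $X_t$ be the flow defined by $\partial_tX_t=-b(X_t,t)$, $X_0(y)=y$.

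**Theorem.** *Assume (H1) and (H2), and let $(\varrho_k,q_k)$ solve $(P_k)$ for $2\le k<\infty$.*

**(a)** *Problem $(P_\infty)$ has exactly one solution $(\varrho,p)$. Both functions are bounded and compactly supported. As $k\to\infty$,*
$$\varrho_k\to\varrho\ \text{ and }\ p_k\to p\ \text{ in }L^1(Q),\qquad q_k\to p\ \text{ in }L^2(0,T;H^1).$$

**(b)** *For a.e. $t$, and every $\psi\in H^1(\mathbb R^d)$ vanishing a.e. on $\{\varrho(t)<m(t)\}$,*
$$\int m\nabla p\cdot\nabla\psi=\int mF\psi .$$

**(c)** *Let $\tau=\tau(y,t)$ be the least $s\in[0,t]$ such that $\int_s^tp(X_\sigma(y),\sigma)\,d\sigma=0$. For a.e. $(y,t)$,*
$$\frac{\varrho}{m}(X_t(y),t)=\gamma\,\exp\int_\tau^tF(X_\sigma(y),\sigma)\,d\sigma,\qquad 
\gamma=\begin{cases}\varrho_\infty^0(y)/m(y,0)&\text{if }\tau=0,\\ 1&\text{if }\tau>0.\end{cases}$$

Part (a) contains Chu's main theorem [1, Theorem 2.1]. Taking $\psi=\varphi p$ in (b), with $\varphi\in C_c^\infty(Q)$, gives his complementarity relation [1, Theorem 2.2].

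Part (c) contains his identification of the density in the congested case $F>0$ [1, Theorem 2.4]. In that case $0<\tau<t$ would force $\varrho>m$. Hence $\tau=0$ a.e. in the interior of $\{p=0\}$, and there $\varrho$ equals the solution of (1) with $q=0$. We do not treat the velocity law of [1], which is a separate result.

### Previous work

To my knowledge, Chu's is the only earlier proof for this equation. It builds on Perthame–Quirós–Vázquez [2], Guillen–Kim–Mellet [3] and David–Schmidtchen [4]. Sulak and Turanova [5] treat a related heterogeneous model without drift, using Chu's barriers together with BV, Aronson–Bénilan and $L^4$ estimates.

For constant $m$, shorter arguments are known for parts of the result.

- The energy method of Price–Xu [6], Liu–Xu [7], Jacobs [8] and David [9] gives strong convergence of $\nabla q_k$. By itself it gives only weak convergence of the density.
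- David, Dębiec and Perthame [10] obtain a convergence rate in $\dot H^{-1}$. For strong convergence of the density they use BV bounds, as does Igbida [11].
- Kim, Požár and Woodhouse [12] treat the congested case by viscosity solutions.

### What is new

The main new step is a proof that the density converges strongly without any estimate of its derivatives. The limit density solves a linear ODE along streamlines wherever the pressure vanishes (Lemma 5). It follows that the defect of strong convergence satisfies a linear differential inequality there, starting from zero.

Because the equation is never differentiated, variable coefficients cause no difficulty, and the drift can be removed at the outset by a change of variables. Boundedness and compact support are then needed only for the limit, where they follow from (b).

| Task | In [1] | Here |
|---|---|---|
| Complementarity | weighted Hessian and $L^4$ estimates | a derivative vanishes at a maximum |
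| Boundedness and support | viscosity barriers, Schauder estimates, comparison | two test functions in (b) |
| Uniqueness | regularized dual parabolic problems | one explicit test function |
| Convergence of $p_k$ | Aronson–Bénilan and time-derivative estimates | the energy inequality |
| Convergence of $\varrho_k$, and its identification | BV and refined Aronson–Bénilan estimates | an ODE along streamlines |

Three hypotheses of [1] are no longer needed:

- the $W^{1,1}$ bound on the data in its Assumption 2;
- its Assumption 3, that $d=1$, or $m$ is radial, or $\nabla m$ decays;
- its Assumption 4, the $L^2$ bound on $\nabla p_k^0$.

Formula (c) needs neither a sign condition on $F$ nor convergence of the initial pressures. For $m=1$ and $b=0$, it was proved outside the closure of the saturated set in [3].

The remaining techniques are known, and we prove the forms we need. Lemma 2 follows an idea of Maury, Roudneff-Chupin and Santambrogio [13], also noted in [3]. Lemma 3 uses De Giorgi–Stampacchia iteration. Lemma 4 adapts Oleinik's test function (see [14]), and Lemma 6 is the convexity argument of Alt and Luckhaus [15]. Step 3 is the energy method of [6–9]. Propagating a compactness defect along a flow is familiar from compressible fluids [16].

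Beyond basic measure theory and Sobolev calculus, we use two standard facts.

- Nash's inequality $\|\psi\|_2^{1+2/d}\le C\|\nabla\psi\|_2\|\psi\|_1^{2/d}$. With Cauchy–Schwarz it gives
$$\|\psi\|_2\le C\,|\{\psi\ne0\}|^{1/d}\,\|\nabla\psi\|_2\qquad\text{for }\psi\in H^1(\mathbb R^d). \tag{2}$$
- The Aubin–Lions lemma: a family supported in a fixed ball and bounded in $L^2(Q)\cap H^1(0,T;H^{-1})$ is precompact in $L^2(0,T;H^{-1})$.

Constants $c,C>0$ never depend on $k$. Suprema in time are essential suprema.

## 2. Removing the drift

Substitute $x=X_t(y)$. The maps $X_t$ and their inverses have bounded derivatives and move points a bounded distance, so the spaces and convergences in the theorem are unchanged. From now on $q,p,p_k,f,F$ denote the compositions with $X$. Put
$$v=\frac\varrho m\circ X,\qquad M=(m\circ X)\det DX,\qquad A=M\,(DX)^{-1}(DX)^{-\mathsf T},$$
and write $v^0$ for the initial value of $v$. Both $M$ and $A$ are smooth and bounded with all their derivatives. Moreover $M\ge c$, and $A$ is symmetric with $A\ge cI$.

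Liouville's formula gives $\partial_tM=(f-F)M$. Changing variables in the weak form of (1) gives
$$\partial_t(Mv)=\nabla\cdot(A\nabla q)+fMv,\qquad\text{that is,}\qquad \partial_tv=M^{-1}\nabla\cdot(A\nabla q)+Fv. \tag{3}$$
Thus $v\in H^1(0,T;H^{-1})$, and we use its continuous representative. For $\phi\in H^1(0,T;H^1)$,
$$\frac d{dt}\int Mv\phi=\int Mv\,(\partial_t\phi+f\phi)-\int A\nabla q\cdot\nabla\phi . \tag{4}$$
For smooth, rapidly decaying $\phi$, integration by parts bounds the last term by $C\int q\,(|\nabla\phi|+|D^2\phi|)$.

For every $k\in[2,\infty]$ we have $q\le v$ where $q\le1$, and $1\le v\le\sqrt q$ where $q>1$. Distinguishing $q\le K^2$ from $q>K^2$ gives
$$\min(q,1)\le v,\qquad \max(q,vq)\le K^2v+q^2/K\quad\text{for all }K\ge1. \tag{5}$$

**Lemma 1 (mass).** *Every solution of $(P_k)$, $2\le k\le\infty$, satisfies, for $R\ge R_0$ and $h>0$,*
$$\sup_t\int v\le C,\qquad \sup_t\int_{|y|>R+h}v\le C\,(h^{-1}+h^{-2})\iint_{|y|>R}q .$$

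*Proof.* For $0<\varepsilon\le1$ let $\omega=\exp(-\varepsilon\sqrt{1+|y|^2})$, so that $|\nabla\omega|+|D^2\omega|\le C\varepsilon\omega$. Since $q\le v+q^2$, (4) gives
$$\frac d{dt}\int Mv\omega\le C\int Mv\omega+C\varepsilon\int q^2 .$$
Gronwall's lemma and $\varepsilon\to0$ give the first bound.

Repeat this with $\zeta\omega$, where $\zeta$ is a standard cutoff equal to $0$ on $B_R$ and to $1$ outside $B_{R+h}$. The initial term now vanishes, and the right side gains the term $C(h^{-1}+h^{-2})\int_{|y|>R}q$. ∎

## 3. The limit problem

In this section $(v,p)$ is any solution of $(P_\infty)$. By continuity in $H^{-1}$, the bounds $0\le v(t)\le1$ and $\int v(t)\le C$ hold for every $t$. Since $v=1$ on $\{p>0\}$, we have $|\{p(t)>0\}|\le C$ for a.e. $t$.

**Lemma 2 (complementarity).** *For a.e. $t$, and every $\psi\in H^1$ vanishing a.e. on $\{v(t)<1\}$,*
$$\int A\nabla p\cdot\nabla\psi=\int MF\psi .$$

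*Proof.* At a.e. $t\in(0,T)$ the curve $v$ is differentiable in $H^{-1}$, with derivative given by (3). Fix such a $t$. By splitting $\psi$ into positive and negative parts, we may assume $\psi\ge0$. Then for all $s$,
$$\int v(s)M(t)\psi\le\int M(t)\psi=\int v(t)M(t)\psi .$$
So the derivative of the left side vanishes at $s=t$. By (3), this is the claim. ∎

Take $\psi=\zeta^2p$ with $\zeta$ bounded and Lipschitz. This gives
$$\int A\nabla(\zeta p)\cdot\nabla(\zeta p)=\int \big(p^2A\nabla\zeta\cdot\nabla\zeta+MF\zeta^2p\big).$$
By (2), for a.e. $t$ and all such $\zeta$,
$$\int\zeta^2p^2\le C\,|\{\zeta p\ne0\}|^{2/d}\int\big(p^2|\nabla\zeta|^2+\zeta^2p\big). \tag{6}$$

**Lemma 3.** *The pressure $p$ is bounded, and $v$ and $p$ vanish outside a fixed ball.*

*Proof.* Fix a time as in Lemma 2. For $\ell\ge0$ put $\psi=(p-\ell)_+$, $Y(\ell)=\int\psi$ and $a(\ell)=|\{p>\ell\}|\le C$. By (2) and Lemma 2,
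$$Y^2\le a\|\psi\|_2^2\le Ca^{1+2/d}\|\nabla\psi\|_2^2\le Ca^{1+2/d}\,Y .$$
Hence $Y(0)\le C$ and $Y'=-a\le-cY^{d/(d+2)}$ a.e. So $Y(\ell)=0$ for $\ell\ge C$, which means $p\le C$.

Next let $\mu(R)=\sup_t\int_{|y|>R}v$. Since $p\le Cv\in L^1(Q)$, Lemma 1 shows that $\mu(R)\to0$ as $R\to\infty$. For $R\ge R_0$ and $h\le1$, use the cutoff $\zeta$ of Lemma 1 in (6). The set $\{p(t)>0\}\setminus B_R$ has measure at most $\mu(R)$, so
$$\int_{|y|>R+h}p\le\mu(R)^{1/2}\|\zeta p\|_2\le Ch^{-1}\mu(R)^{1+1/d}.$$
Lemma 1 now gives $\mu(R+2h)\le C_1h^{-3}\mu(R)^{1+1/d}$.

Choose $R$ with $C_1\mu(R)^{1/d}\le8^{-d}$, and apply this successively with $h=1,\frac12,\frac14,\dots$. By induction, $\mu(R+4-2^{2-n})\le8^{-dn}\mu(R)$ for all $n\ge0$. Thus $\mu(R+4)=0$. ∎

**Lemma 4 (uniqueness).** *Problem $(P_\infty)$ has at most one solution.*

*Proof.* Given two solutions, put $u=M(v_1-v_2)$ and $g=p_1-p_2$. Then
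$$ug=M\big(p_1(1-v_2)+p_2(1-v_1)\big)\ge0 .$$
For $\lambda>0$ define
$$\phi(t)=\int_t^T\exp\Big(-\lambda s+\int_t^sf\Big)\,g(s)\,ds,\qquad\text{so that}\qquad\partial_t\phi+f\phi=-e^{-\lambda t}g,\quad\phi(T)=0 .$$
This function lies in $H^1(0,T;H^1)$, and by Lemma 3 it is supported in a ball independent of $\lambda$. Use (4), integrate by parts in time, and apply Poincaré's inequality:
$$\begin{aligned}0\ge-\iint e^{-\lambda t}ug&=\iint A\nabla g\cdot\nabla\phi=-\iint e^{\lambda t}A\nabla(\partial_t\phi+f\phi)\cdot\nabla\phi\\
&\ge\frac12\iint\partial_t(e^{\lambda t}A)\nabla\phi\cdot\nabla\phi-\iint e^{\lambda t}A\nabla(f\phi)\cdot\nabla\phi\\
&\ge(c\lambda-C)\iint e^{\lambda t}|\nabla\phi|^2 .\end{aligned}$$
In the second line we dropped the nonnegative boundary term at $t=0$. For large $\lambda$ we get $\phi=0$, hence $g=0$. Then $\partial_tu=fu$ and $u(0)=0$, so $u=0$. ∎

The next lemma says that where the pressure vanishes, the density is only transported. No regularity of that set is required.

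**Lemma 5 (locality).** *Let $0\le s<t\le T$ and $E=\{y:\int_s^tp(y,\sigma)\,d\sigma=0\}$. Then*
$$v(t)=v(s)\exp\int_s^tF\qquad\text{a.e. on }E .$$

*Proof.* Almost every $y_0\in E$ is a density point of $E$ and a Lebesgue point of both $v(s)$ and $v(t)$. Fix such a point, write $B_r=B_r(y_0)$, and put
$$N(r)=r^{-d-4}\sup_{s<\sigma<t}\int_{B_r}p(\sigma)^2 ,$$
which is finite by Lemma 3.

For a.e. $\sigma\in(s,t)$, $p(\sigma)$ vanishes a.e. on $E$. Apply (6) with a cutoff equal to $1$ on $B_r$ and supported in $B_{2r}$, and use $p\le r^{-2}p^2+r^2$. This gives
$$N(r)\le\kappa(r)\,\big(N(2r)+1\big),\qquad\kappa(r)=C\big(r^{-d}|B_{2r}\setminus E|\big)^{2/d}.$$
Since $y_0$ is a density point, $\kappa(r)\to0$ as $r\to0$. The inequality shows first that $N(2^{-n})$ is bounded, and then that $N(2^{-n})\to0$.

Let $\eta_r$ be a standard mollifier supported in $B_r$. Take $\phi=\eta_r\exp(-\int_0^\sigma f)$ in (4), so that $\partial_\sigma\phi+f\phi=0$ and $M\phi=\eta_rM(0)\exp(-\int_0^\sigma F)$. For $r\le1$ we obtain
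$$\left|\Big[\int\eta_r\,M(0)\,e^{-\int_0^\sigma F}\,v(\sigma)\,dy\Big]_{\sigma=s}^{\sigma=t}\right|\le Cr^{-d-2}\int_s^t\!\!\int_{B_r}p\le C\sqrt{N(r)} .$$
Letting $r=2^{-n}\to0$ proves the identity at $y_0$. ∎

## 4. Convergence

**Lemma 6.** *Let $(v,q)$ solve $(P_k)$ with $k<\infty$. Then*
$$\iint A\nabla q\cdot\nabla q\le\iint\Big(MF+\frac{\partial_tM}{k+1}\Big)vq+\frac Ck , \tag{7}$$
*and for all $0\le\phi\in C_c^\infty(\mathbb R^d\times[0,T))$,*
$$-\iint v^2\partial_t\phi-\int(v^0)^2\phi(0)\le2\iint\Big(Fv^2\phi-vA\nabla q\cdot\nabla\frac\phi M\Big). \tag{8}$$

*Proof.* Let $S\in C^1[0,\infty)$ be convex, with $S(0)=S'(0)=0$ and $S'(v)\in L^2(0,T;H^1)$. Then $0\le S(v)\le vS'(v)\in L^1(Q)$. Set $v(t)=v^0$ for $t<0$. By convexity,
$$S(v(t))-S(v(t-h))\le S'(v(t))\,\big(v(t)-v(t-h)\big).$$
Multiply by $\phi/h$, where $\phi\ge0$ is smooth and bounded with its derivatives, and integrate over $Q$. On the left, move the difference onto $\phi$ and drop the nonnegative term $h^{-1}\int_{T-h}^T\int S(v)\phi$. On the right, the difference quotient of $v$ converges to $\partial_tv$ in $L^2(0,T;H^{-1})$ as $h\downarrow0$. By (3),
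$$-\iint S(v)\partial_t\phi-\int S(v^0)\phi(0)\le\iint\Big(FvS'(v)\phi-A\nabla q\cdot\nabla\frac{S'(v)\phi}M\Big).$$

For (7), take $S(v)=v^{k+1}/(k+1)$ and $\phi=M$. By (H2), $\int(v^0)^{k+1}\le C$.

For (8), take $S(v)=(v-\varepsilon)_+^2$. Then $S'(v)$ is a nondecreasing Lipschitz function of $q$ that vanishes at $0$. So it is admissible, and $A\nabla q\cdot\nabla S'(v)\ge0$. Drop this term and let $\varepsilon\to0$. ∎

We now prove the theorem.

### Step 1. Uniform bounds

By (5) and Lemma 1, $|\{q_k(t)>\varepsilon\}|\le C/\varepsilon$ for $0<\varepsilon\le1$. So (2) and (5) give, at a.e. time,
$$\int q_k^2\le2\int v_k+2\int(q_k-1)_+^2\le C+C\int|\nabla q_k|^2 .$$
On the other hand, (7) and (5) give
$$\iint|\nabla q_k|^2\le CK^2+\frac CK\iint q_k^2 .$$
Taking $K$ large shows that $q_k$ is bounded in $L^2(0,T;H^1)$. By (5), $q_k$ and $v_kq_k$ are then bounded in $L^1(Q)$.

Lemma 1 with $R=R_0$ and $h\to\infty$ shows that the $v_k$ are *tight*: their integrals over $\{|y|>R\}\times(0,T)$ tend to $0$ as $R\to\infty$, uniformly in $k$. By (5) with $K$ large, the $q_k$ are tight too.

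Convexity of powers gives $(k-1)v^{k-2}(1-v)\le1$ for $0\le v\le1$, and $k(v-1)\le v^k$ for $v\ge1$. Hence
$$v_k\le1+\frac{q_k}k,\qquad(v_k^{k-1}+v_k^k)\,|1-v_k|\le\frac2{k-1}(v_k+q_k^2). \tag{9}$$
Integrating the second inequality, we find
$$\|q_k(1-v_k)\|_{L^1(Q)}+\|p_k-q_k\|_{L^1(Q)}\le C/k . \tag{10}$$

### Step 2. The weak limit

We have $v_k^2+v_k^4\le2(v_k+q_k^2)$. So every sequence $k\to\infty$ has a subsequence along which
$$v_k\rightharpoonup v\ \text{ and }\ v_k^2\rightharpoonup w\ \text{ in }L^2(Q),\qquad q_k\rightharpoonup p\ \text{ in }L^2(0,T;H^1).$$
Convexity and the first inequality in (9) give $v^2\le w\le v\le1$. The linear equation (3) and its initial condition pass to the limit.

For $0\le\zeta\in C_c^\infty(\mathbb R^d)$, (3) and the Aubin–Lions lemma give $\zeta v_k\to\zeta v$ in $L^2(0,T;H^{-1})$. Therefore, by (10),
$$\iint\zeta\,p\,(1-v)=\lim\iint\zeta\,q_k(1-v_k)=0 .$$
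Thus $(v,p)$ solves $(P_\infty)$, and all of Section 3 applies to it.

### Step 3. The pressure converges strongly

Use (7), (10) and tightness, and then Lemma 2 with $\psi=p$:
$$\limsup\iint A\nabla q_k\cdot\nabla q_k\le\iint MFp=\iint A\nabla p\cdot\nabla p .$$
Together with weak convergence, this gives $\nabla q_k\to\nabla p$ in $L^2(Q)$.

Put $g_k=q_k-p$ and let $0<\varepsilon\le1$. At a.e. time, the set $\{|g_k|>\varepsilon\}$ has measure at most $C/\varepsilon$. By (2),
$$\iint g_k^2\le2\iint(|g_k|-\varepsilon)_+^2+2\varepsilon\iint|g_k|\le C\varepsilon^{-2/d}\iint|\nabla g_k|^2+C\varepsilon .$$
Hence $q_k\to p$ in $L^2(0,T;H^1)$. By tightness and (10), $p_k\to p$ in $L^1(Q)$.

### Step 4. The density converges strongly

We show that the defect $\nu=w-v^2\ge0$ vanishes. Put
$$z=1-2v+w=(1-v)^2+\nu .$$
Since $w\le v$, we have $0\le z\le1-v$. In particular, $z=0$ a.e. on $\{p>0\}$.

By Step 3, $v_k\nabla q_k\rightharpoonup v\nabla p$ in $L^1(Q)$. Also $v\nabla p=\nabla p$, because $\nabla p=0$ a.e. on $\{p=0\}$. Pass to the limit in (8) and subtract twice the equation (3) for $v$. The diffusion terms cancel, leaving
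$$\partial_tz\le2F(w-v),\qquad z(0)\le(1-v^0)^2, \tag{11}$$
weakly against nonnegative functions in $C_c^\infty(\mathbb R^d\times[0,T))$.

For a.e. $y$, the following two statements hold.

1. Inequality (11) holds for $z(y,\cdot)$. This follows by using product test functions with a countable dense family of time factors, since (11) contains no space derivatives.
2. On every interval $(\alpha,\beta)$ where $p(y,\cdot)=0$ a.e., we have $v(y,t)=\gamma\exp\int_\alpha^tF$ for a.e. $t$, with a constant $\gamma$. If $\alpha=0$, then $\gamma=v^0(y)$. This follows from Lemma 5 for rational $s\ge0$ and Fubini's theorem.

Fix such a $y$, for which the pointwise relations above also hold at a.e. time, and omit it from the notation. By (11), $z$ is a.e. the sum of a Lipschitz function and a nonincreasing function. Its right-continuous version satisfies
$$z(0)\le(1-v^0)^2,\qquad 0\le z(t)\le z(s)+C(t-s)\quad\text{for }s\le t .$$

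Let $\tau=\tau(y,t)$ be as in (c). If $\tau>0$, then by minimality every interval $(\tau-\varepsilon,\tau)$ contains a set of positive measure on which $p>0$, and hence $z=0$. Therefore
$$z(\tau)=0\qquad\text{whenever }\tau>0. \tag{12}$$
In particular, $v=1$ and $\nu=0$ at a.e. time $t$ with $\tau(y,t)=t$.

The remaining times form countably many intervals. On each of them $p=0$ a.e., and $\tau$ is the left endpoint. By statement 2, $v=\gamma\exp\int_\tau^tF$ there.

- If $\tau=0$, then $\gamma=v^0$ and $z(0)\le(1-\gamma)^2$.
- If $\tau>0$, then (12) and $(1-v)^2\le z$ force $\gamma=1$.

This proves the formula in (c). In both cases $\nu=z-(1-v)^2$ satisfies $\nu(\tau+)\le0$. On the interval we have $\partial_tv=Fv$, so (11) gives
$$\partial_t\nu\le2F(w-v)+2Fv(1-v)=2F\nu .$$
Thus $\nu\exp(-2\int_\tau^tF)$ is nonincreasing, and $\nu=0$ on the interval.

We have shown that $w=v^2$ a.e. in $Q$. Hence $\iint\zeta\,(v_k-v)^2\to0$ for every $\zeta\in C_c^\infty(\mathbb R^d)$. By tightness, $v_k\to v$ in $L^1(Q)$.

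### Conclusion

By Lemma 4 the limit does not depend on the subsequence, so the whole family converges. Return to the variable $x=X_t(y)$. Steps 2–4 and Lemmas 3 and 4 give (a), Lemma 2 gives (b), and Step 4 gives (c). ∎
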